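# A short proof of the Lagarias–Rains theorem on piecewise conic invariant circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagarias and Rains proved that certain piecewise-linear area-preserving maps of the plane have invariant circles made of conic arcs. We give a short, self-contained proof. The map acts linearly on an explicit space of piecewise quadratic functions. This space has odd dimension, so it contains a real eigenvector, and the level curves of that eigenvector are the invariant circles. Neither first-return maps nor Denjoy's theorem are needed.

## 1. Introduction

For real $a,b$ let

$$
T(x,y)=T_{ab}(x,y)=(F(x)-y,\ x),\qquad 
F(x)=\begin{cases}ax,&x\ge 0,\\ bx,&x<0.\end{cases}
$$

This homeomorphism of the plane commutes with positive dilations, so it induces a homeomorphism $S$ of the circle of rays from the origin. We identify rays with unit vectors. Both linear pieces of $T$ have determinant $1$, so $T$ preserves area and the counterclockwise order of rays. Put $e=(0,1)$.

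**Theorem 1** (Lagarias and Rains [LR2, Theorems 2.2 and 3.4]). *Suppose that $S$ has irrational rotation number and that $S^n(e)=-e$ for some $n\in\mathbb Z$. Then:*

1. *$T^n(e)=-e$.*
2. *The closure of every nonzero orbit of $T$ is an invariant circle, and is a union of at most $|n|$ arcs of conics. These are all arcs of ellipses, all arcs of hyperbolas, or all line segments.*

### Previous work

Results of Herman [H, VIII.5] give invariant circles when the rotation number is irrational with bounded partial quotients. Beardon, Bullett and Rippon [BBR] announced, without proof, conjugacy to a rotation for certain parameters at which $e$ and $-e$ lie on one orbit. Roberts, Saito and Vivaldi [RSV] study these parameters in detail and quote Theorem 1 from [LR2].

The original proof is the only one I know of. It starts from the density of the orbits of $S$, which rests on Denjoy's theorem and a regularity estimate [LR1, Theorem 3.1]. A case analysis then shows that first-return maps to suitable sectors have at most five, then three, then two linear pieces. A matrix computation shows that these two pieces commute, so they preserve a common quadratic form. Finally, the arcs found in the separate sectors are shown to join up.

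### What is new

The contribution of this note is the proof in §2. It constructs a global first integral by one eigenvector argument. This removes the return maps, their case analysis and the commutation computation. The arcs join up by construction. Density of orbits comes out as a conclusion, so Denjoy's theorem is not needed. No result of the papers cited is used. The only dynamical theorem required is that an irrational rigid rotation has dense orbits.

Section 3, which is not needed for Theorem 1, records three by-products: a formula for the conics, the fact that the bound $|n|$ is always attained, and an extension, with a converse, to maps having any number of linear pieces.

Two of the ideas used are old. The time-reversal argument in Step 1 is a condensed form of the one in [LR1, Theorem 3.4]. The principle that singularities on one orbit can cancel appears in Hénon and Wisdom [HW] and Bullett [B]. Cornulier [C], extending work of Minakawa [M], treats such cancellation for circle maps by changing the affine or projective structure at finitely many points. The jumps below are a linear analogue of such a change, and the matrix $H$ plays the role of the holonomy.

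## 2. Proof of Theorem 1

We use irrationality only through its immediate consequence that **no ray is periodic**. Conjugation by $-I$ exchanges $a$ with $b$ and $e$ with $-e$, so we may assume $n>0$. Put $v_j=T^j e$. These vectors lie on distinct rays.

### Step 1. Time reversal

We have $T=RU$, where $R(x,y)=(y,x)$ and $U(x,y)=(x,F(x)-y)$ are involutions. Hence $UTU=T^{-1}$, and so $T^nUT^n=U$. By hypothesis $T^ne=-\lambda e$ with $\lambda>0$. Since $U$ acts as $-1$ on the $y$-axis,

$$
-e=Ue=T^nUT^ne=T^n(\lambda e)=-\lambda^2e .
$$

Thus $\lambda=1$ and $v_n=-e$. This proves (1).

### Step 2. A space of functions on which $T$ acts

For $v\ne0$ and $t\in\mathbb R$ define the shear

$$
P_v^t(w)=w+t\det(v,w)\,v .
$$

It has determinant $1$, fixes $v$, and satisfies

$$
P_v^sP_v^t=P_v^{s+t},\qquad P_{Lv}^t\,L=L\,P_v^t\quad\text{for } L\in SL_2(\mathbb R).
$$

Let $G$ be a function or map on the plane that is polynomial on each of finitely many closed sectors covering the plane, with vertex at the origin. Write $G_v^-$ and $G_v^+$ for the polynomials that give $G$ just before and just after the ray through $v$, going counterclockwise. Say that $G$ **has jump $t$ at $v$** if

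$$
G_v^+=G_v^-\circ P_v^t .
$$

In particular, jump $0$ means that the polynomial does not change across the ray.

**Jumps add:** *if $T$ has jump $s$ at $v$ and $G$ has jump $t$ at $Tv$, then $G\circ T$ has jump $s+t$ at $v$.* Indeed, with $L=T_v^-$,

$$
(G\circ T)_v^+=G_{Tv}^-\circ P_{Lv}^t\,L\,P_v^s=G_{Tv}^-\circ L\,P_v^{s+t}=(G\circ T)_v^-\circ P_v^{s+t}. \tag{$*$}
$$

Let $c=a-b$, and let $A$ and $B$ be the linear pieces of $T$ on $x\ge0$ and $x\le0$. Since $P_{\pm e}^c(x,y)=(x,y-cx)$, we have $A=BP_{\pm e}^c$. So $T$ has jump $-c$ at $v_0=e$, jump $c$ at $v_n=-e$, and jump $0$ on all other rays.

Call a function *piecewise quadratic* if it is a quadratic form on each of finitely many closed sectors covering the plane. Such a function is continuous. Define the real vector space

$$
W=\{\text{piecewise quadratic } Q \text{ with jump } c \text{ at } v_1,\dots,v_n \text{ and jump } 0 \text{ on all other rays}\}.
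$$

**If $Q\in W$, then $Q\circ T\in W$**, because jumps add:

| $v$ | jump of $T$ at $v$ | jump of $Q$ at $Tv$ | jump of $Q\circ T$ at $v$ |
|---|:-:|:-:|:-:|
| $v_0$ | $-c$ | $c$ | $0$ |
| $v_1,\dots,v_{n-1}$ | $0$ | $c$ | $c$ |
| $v_n$ | $c$ | $0$ | $c$ |
| on any other ray | $0$ | $0$ | $0$ |

### Step 3. The dimension of $W$ is $1$ or $3$

List $v_1,\dots,v_n$ in counterclockwise order as $u_1,\dots,u_n$, and put

$$
P_i=P^c_{u_i},\qquad H=P_1P_2\cdots P_n\in SL_2(\mathbb R).
$$

If $Q\in W$ equals the form $q$ on the sector ending at $u_1$, then its successive pieces are

$$
q,\quad q\circ P_1,\quad q\circ P_1P_2,\quad\dots,\quad q\circ P_1\cdots P_{n-1}, \tag{$**$}
$$

and completing the turn gives $q\circ H=q$. Conversely, any form with $q\circ H=q$ defines an element of $W$ by $(**)$. Adjacent pieces agree on their common ray because $P_i$ fixes $u_i$. Thus $W$ is isomorphic to the space of $H$-invariant quadratic forms.

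Every quadratic form is $q(w)=\det(w,Xw)$ for a unique traceless matrix $X$, and $q\circ H$ corresponds to $H^{-1}XH$. So $q$ is invariant exactly when $X$ commutes with $H$. If $H$ is scalar, this gives dimension $3$. Otherwise the $2\times2$ matrices commuting with $H$ are the linear combinations of $I$ and $H$, and the traceless ones form a line.

### Step 4. An eigenvector is a positive first integral

A linear operator on a real vector space of odd dimension has a real eigenvalue. So there are $\kappa\in\mathbb R$ and a nonzero $Q\in W$ with

$$
Q\circ T=\kappa Q .
$$

By $(**)$, every piece of $Q$ is a nonzero form, so $Q$ vanishes on only finitely many rays. The map $T$ sends this finite set of rays into itself. Since no ray is periodic, the set is empty. After a change of sign, $Q>0$ away from the origin, and therefore $\kappa>0$.

The region $D=\{Q\le1\}$ has finite positive area $m$, and $T^{-1}D=\kappa^{-1/2}D$. Since $T$ preserves area, $\kappa=1$.

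Hence $C=\{Q=1\}$ is invariant. It is a circle, being the polar graph $r=Q(\cos\theta,\sin\theta)^{-1/2}$. It consists of $n$ conic arcs, one in each sector. The forms $(**)$ differ by substitutions of determinant $1$, so they have the same discriminant. According as this is negative, positive or zero, the arcs are all elliptic, all hyperbolic or all straight.

### Step 5. Orbits are dense in $C$

For $p,p'\in C$, let $\alpha(p,p')\in\mathbb R/m\mathbb Z$ be the area of the part of $D$ swept out counterclockwise from the ray of $p$ to the ray of $p'$. Fix $p_0\in C$. Then $h(p)=\alpha(p_0,p)$ is a homeomorphism $C\to\mathbb R/m\mathbb Z$. Since $T$ preserves $D$, area and the order of rays,

$$
h(Tp)=\alpha(p_0,Tp_0)+\alpha(Tp_0,Tp)=h(Tp_0)+h(p).
$$

So $T$ acts on $C$ as a rigid rotation in the coordinate $h$. This rotation has no periodic point, so it is irrational and each of its orbits is dense in $C$. Every nonzero orbit of $T$ is a dilate of an orbit in $C$, so its closure is a dilate of $C$. This proves (2). $\blacksquare$

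## 3. By-products

### 3.1. A formula for the conics

If $H\ne\pm I$, Step 3 shows that $Q$ is given, up to a constant factor, by $(**)$ with

$$
q(w)=\det(w,Hw).
$$

This form has discriminant $(\operatorname{tr}H)^2-4$. So the arcs are elliptic, straight or hyperbolic according as $|\operatorname{tr}H|$ is less than, equal to or greater than $2$.

For example, let $b=0$ and $0<|a|<2$. Then $n=2$, $v_1=(-1,0)$, $v_2=(0,-1)$, and

$$
H=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-a&1\end{pmatrix},\qquad \det(w,Hw)=-a\,(x^2-axy+y^2).
$$

The formula gives $Q=x^2+axy+y^2$ on the third quadrant and $Q=x^2-axy+y^2$ elsewhere. Direct substitution confirms that $Q\circ T=Q$.

### 3.2. There are exactly $|n|$ corners

Under the hypotheses of Theorem 1 we have $c\ne0$, since otherwise $T$ is linear and $T^{2n}e=e$.

Let $\ell_v^\pm$ denote the differential of $Q_v^\pm$ at the point $v$. By Euler's identity, $\ell_v^\pm(v)=2Q(v)>0$. For $v=v_j$ with $1\le j\le n$,

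$$
\ell_v^+=\ell_v^-\circ P_v^c=\ell_v^-+2c\,Q(v)\det(v,\cdot).
$$

These two linear forms are different but take the same nonzero value at $v$, so their kernels differ. Thus $C$ has a corner on the ray of each of $v_1,\dots,v_n$, and it is smooth elsewhere. The bound $|n|$ in Theorem 1 is therefore always attained.

### 3.3. Any number of linear pieces

Now let $T$ be any homeomorphism of the plane that agrees with an element of $SL_2(\mathbb R)$ on each of finitely many closed sectors covering the plane. For $v\neq0$, the matrix $(T_v^-)^{-1}T_v^+$ fixes $v$ and has determinant $1$. So $T$ has a unique jump $s(v)$ at $v$. It satisfies $s(rv)=r^{-2}s(v)$ for $r>0$, and it vanishes off finitely many rays, which we call the break rays.

**Theorem 2.** *Suppose that $T$ has no periodic ray. There is a piecewise quadratic $Q$, positive away from the origin, with $Q\circ T=Q$ if and only if*

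$$
\sum_{k\in\mathbb Z}s(T^kv)=0\qquad\text{for every } v\ne0 .
$$

*In that case the closure of every nonzero orbit is an invariant circle made of finitely many conic arcs of one type.*

*Proof.* An orbit meets each ray at most once, so each sum has finitely many nonzero terms.

Suppose the sums vanish, and put

$$
t(v)=\sum_{k\ge0}s(T^kv)=-\sum_{k<0}s(T^kv).
$$

If $t(v)\ne0$, the ray of $v$ lies on an orbit segment joining two break rays. Each pair of break rays is joined by at most one such segment, so $t$ vanishes off finitely many rays. Also, $P_v^{t(v)}$ depends only on the ray of $v$.

Let $W$ be the space of piecewise quadratic functions with jump $t(v)$ at every $v$. Since $t(v)=s(v)+t(Tv)$ and jumps add, $Q\mapsto Q\circ T$ preserves $W$. Steps 3–5 now apply with the shears $P_v^{t(v)}$, taking $H=I$ if $t\equiv0$.

Conversely, suppose that $Q$ exists, and define $\ell_v^\pm$ as in §3.2. Both forms take the value $2Q(v)\ne0$ at $v$, so there is a unique $t(v)$ with $\ell_v^+=\ell_v^-\circ P_v^{t(v)}$. This function vanishes off finitely many rays. Invariance of $Q$ gives $\ell_v^\pm=\ell_{Tv}^\pm\circ T_v^\pm$, and the computation $(*)$ then gives $t(v)=s(v)+t(Tv)$. Hence the sum of $s$ along each orbit telescopes to $0$. $\blacksquare$

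For $T_{ab}$ with $a\ne b$ and irrational rotation number, the sum along the orbit of $e$ equals $b-a\ne0$ unless that orbit meets the ray of $-e$. So, for these maps, the orbit condition in Theorem 1 is also necessary for a positive piecewise quadratic first integral to exist.
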